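\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\NF}{\mathcal{N}_F}

\title{Sidorenko Hypergraphs and Random Tur\'an Numbers\\ without Tensor Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex(G,F)$ be the largest size of an $F$-free subgraph of an $r$-uniform hypergraph $G$. Nie and Spiro bounded $\ex(G_{n,p}^r,F)$ from below in terms of a parameter $s(F)$ which measures how badly $F$ violates Sidorenko's inequality. We give a short proof of their theorem. In place of tensor powers and the random deletion method, we make one extremal choice: a subgraph of $G$ which maximizes a suitable ratio is automatically $F$-free.
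\end{abstract}

\section{Introduction}

Conlon, Lee, and Sidorenko~\cite{CLS} discovered that a failure of Sidorenko's inequality can be converted into a lower bound for a Tur\'an number, and Nie and Spiro~\cite{NS} carried this over to random Tur\'an numbers in a quantitative form. The purpose of this note is to derive both results from one elementary inequality.

An \emph{$r$-graph} is an $r$-uniform hypergraph, and we always take $r\ge 2$. We write $v(H)$ and $e(H)$ for the numbers of vertices and edges of $H$, and $K_r^r$ for a single edge. An event holds \emph{a.a.s.}\ if its probability tends to $1$ as $n\to\infty$.

\subsection{Sidorenko's Conjecture}

For $r$-graphs $F$ and $H$, the \emph{homomorphism density} $t_F(H)$ is the probability that a uniformly random map $V(F)\to V(H)$ sends every edge of $F$ onto an edge of $H$. One calls $F$ \emph{Sidorenko} if $t_F(H)\ge t_{K_r^r}(H)^{e(F)}$ for all $H$. Sidorenko~\cite{Sid} conjectured that all bipartite graphs have this property, while observing that the $3$-uniform loose triangle does not. Many more non-Sidorenko hypergraphs appear in~\cite{CLS}, and a recent preprint~\cite{OAI} presents a counterexample for graphs.

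Following~\cite{NS}, we set
\[s(F):=\sup\{s:\ t_F(H)=t_{K_r^r}(H)^{e(F)+s}>0\text{ for some $r$-graph }H\}.\]
We always have $s(F)\ge 0$, since the two densities tend to $2^{-e(F)}$ and $1/2$ when $H$ is a large random $r$-graph with edge probability $1/2$. Bounds on this parameter can be found in~\cite{Lee,NS}.

\subsection{The Random Tur\'an Problem}

Let $\ex(G,F)$ be the largest number of edges in a subgraph of $G$ with no copy of $F$, so that $\ex(n,F):=\ex(K_n^r,F)$ is the usual Tur\'an number. The random Tur\'an problem takes $G$ to be $G_{n,p}^r$, in which each $r$-subset of an $n$-set is an edge independently with probability $p$. When $F$ is not $r$-partite, this problem was essentially settled by Conlon and Gowers~\cite{CG} and by Schacht~\cite{Sch}. For general $F$, the main theorem of~\cite{NS} reads as follows.

\begin{thm}[\cite{NS}]\label{thm:main}
Let $F$ be an $r$-graph such that $e(F)\ge 2$ and $\mu:=\frac{v(F)-r}{e(F)-1}<r$. If $p=p(n)\ge n^{-\mu}$, then a.a.s.
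\[\ex(G_{n,p}^r,F)\ge n^{r-\mu-o(1)}\,(pn^{\mu})^{\frac{s(F)}{e(F)-1+s(F)}}.\]
\end{thm}

If $s(F)=\infty$, the last exponent is read as $1$.

The proof in~\cite{NS} builds on the tensor power argument of~\cite{CLS}. It treats $s(F)=0$ separately. Otherwise it takes an $H$ with few homomorphisms from $F$, maps $G_{n,p}^r$ randomly into a tensor power $H^{\otimes N}$, and deletes an edge from each surviving copy of $F$. It then tunes $N$, in terms of $n$, $p$ and a slowly vanishing function, so that few edges are deleted.

\subsection{Our Results}

We deduce Theorem~\ref{thm:main} from the following inequality, in which $\NF(G)$ counts the subgraphs of $G$ isomorphic to $F$.

\begin{prop}\label{prop:key}
Let $F$ be an $r$-graph with at least one edge and let $\gamma>1$. Suppose that $\delta:=t_{K_r^r}(H)^\gamma-t_F(H)>0$ for some $r$-graph $H$, and define
\[w(G):=e(G)+\frac{\gamma}{\delta}\,\NF(G).\]
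Then every $r$-graph $G$ with at least one edge satisfies
\[\ex(G,F)^{\gamma-1}\ge \frac{e(G)^\gamma}{w(G)}.\]
\end{prop}

The idea is that \emph{a subgraph $J\subseteq G$ maximizing $e(J)^\gamma/w(J)$ is already $F$-free}. To see this we use $H$ once, and we remove one edge. There is no product construction, no parameter to tune against $n$ and $p$, and no separate argument for $s(F)=0$. Taking $G$ to be complete also gives the theorem of Conlon, Lee, and Sidorenko.

\begin{cor}[\cite{CLS}]\label{cor:CLS}
For every non-Sidorenko $r$-graph $F$ there is a $c>0$ with $\ex(n,F)=\Omega\big(n^{r-\frac{v(F)-r}{e(F)-1}+c}\big)$.
\end{cor}

Two ingredients are borrowed. Thinning a host by a random map to a fixed hypergraph is how $H$ enters in~\cite[Lemma 2.1]{NS}, and this device appears in earlier work on $\ex(G,F)$ such as~\cite{SV}. Passing to a subset which optimizes a ratio, where earlier proofs took products, is the idea behind Petridis's proof of the Pl\"unnecke inequalities~\cite{Pet}. No result from these papers is used below.

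\section{Proof of Theorem~\ref{thm:main} and its Corollary}

We begin with the deterministic statement. All subgraphs of $G$ are taken to be spanning.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Among the subgraphs of $G$ with at least one edge, let $J$ maximize $e(J)^\gamma/w(J)$. Call the maximum $\rho$ and put $m=e(J)$. Thus
\begin{equation}\label{eq:max}
e(J')^\gamma\le \rho\, w(J')\quad\text{for all }J'\subseteq G,\qquad\text{and}\qquad m^\gamma=\rho\, w(J).
\end{equation}
It is enough to show that $J$ is $F$-free, for then $w(J)=m$ and
\[\ex(G,F)^{\gamma-1}\ge m^{\gamma-1}=\rho\ge e(G)^\gamma/w(G).\]

Choose a map $V(G)\to V(H)$ uniformly at random, and let $J'$ consist of the edges of $J$ which are sent onto edges of $H$. Each edge of $J$ survives with probability $\alpha:=t_{K_r^r}(H)$ and each copy of $F$ with probability $\beta:=t_F(H)$, so $\E[e(J')]=\alpha m$ and $\E[w(J')]\le m+\beta w(J)$. By convexity and~\eqref{eq:max},
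\[(\alpha m)^\gamma\le \E[e(J')^\gamma]\le \rho\,\E[w(J')]\le \rho m+\beta m^\gamma.\]
As $\delta=\alpha^\gamma-\beta$, this says that $\rho\ge\delta m^{\gamma-1}$.

Now suppose that some edge of $J$ lies in a copy of $F$. Removing this edge lowers $w$ by more than $\gamma/\delta$, so \eqref{eq:max} gives
\[(m-1)^\gamma<\rho\Big(w(J)-\frac{\gamma}{\delta}\Big)=m^\gamma-\frac{\gamma\rho}{\delta}\le m^\gamma-\gamma m^{\gamma-1}.\]
This contradicts Bernoulli's inequality $(1-1/m)^\gamma\ge 1-\gamma/m$.
\end{proof}

It remains to substitute the sizes of $e(G)$ and $w(G)$ for a random host.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G=G_{n,p}^r$, $x=n^{r-\mu}$ and $y=pn^\mu$. Then $x\to\infty$ and $1\le y\le n^r$, and we have $pn^r=xy$ and $p^{e(F)}n^{v(F)}=xy^{e(F)}$. Our goal is to show that for each fixed $\epsilon>0$, a.a.s.
\begin{equation}\label{eq:goal}
\ex(G,F)\ge n^{-\epsilon}\,x\,y^{\frac{s(F)}{e(F)-1+s(F)}}.
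\end{equation}

Fix $s$ with $-1<s<s(F)$ and put $\gamma=e(F)+s>1$. The definition of $s(F)$ supplies an $H$ with $t_F(H)=t_{K_r^r}(H)^{\gamma'}>0$ for some $\gamma'>\gamma$. Since $0<t_{K_r^r}(H)<1$, Proposition~\ref{prop:key} applies to $\gamma$ and $H$.

The variable $e(G)$ is binomial with mean $\Theta(xy)\to\infty$, and $\E[w(G)]\le xy+\frac{\gamma}{\delta}xy^{e(F)}=O(xy^{e(F)})$. By the inequalities of Chebyshev and Markov, a.a.s.\ $e(G)\ge xy/\log n$ and $w(G)\le xy^{e(F)}\log n$, in which case
\[\ex(G,F)\ge\left(\frac{e(G)^\gamma}{w(G)}\right)^{\frac1{\gamma-1}}\ge (\log n)^{-\frac{\gamma+1}{\gamma-1}}\,x\,y^{\frac{s}{e(F)-1+s}}.\]
The exponent of $y$ here tends to the one in~\eqref{eq:goal} as $s$ increases to $s(F)$. Choosing $s$ so that they differ by at most $\epsilon/(2r)$, and using $y\le n^r$, we obtain~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CLS}]
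A non-Sidorenko $F$ has $e(F)\ge2$, and hence $v(F)>r$. Take $H$ with $t_F(H)<t_{K_r^r}(H)^{e(F)}$. By continuity, $t_F(H)<t_{K_r^r}(H)^{\gamma}$ for some $\gamma>e(F)$. Since $e(K_n^r)=\Theta(n^r)$ and $w(K_n^r)=O(n^{v(F)})$, Proposition~\ref{prop:key} yields $\ex(n,F)=\Omega\big(n^{r-\frac{v(F)-r}{\gamma-1}}\big)$, as required.
\end{proof}

\section{Concluding Remarks}

\textbf{An Exact Formula.} A largest $F$-free subgraph of $G$ has ratio exactly $\ex(G,F)^{\gamma-1}$. Hence, under the hypotheses of Proposition~\ref{prop:key}, our proof shows that
\[\ex(G,F)^{\gamma-1}=\max_{J\subseteq G,\ e(J)>0}\ \frac{e(J)^\gamma}{e(J)+\frac{\gamma}{\delta}\,\NF(J)}.\]
This resembles a familiar form of Tur\'an's theorem, which says that the independence number of a graph is the maximum of $|S|^2/(|S|+2e(S))$ over non-empty vertex sets $S$.

\medskip
\noindent\textbf{The Endpoint.} Proposition~\ref{prop:key} needs the strict inequality $t_F(H)<t_{K_r^r}(H)^\gamma$, whereas the tensor power argument also allows equality; see~\cite[Corollary 2.2]{NS}. This makes no difference to Theorem~\ref{thm:main}, where $s(F)$ is a supremum and is approached from below in both proofs.

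\end{document}
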